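\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{On the Northcott region of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'en\'ereux and Lal\'in proved the Northcott property for values of Dedekind zeta functions on part of the half-plane $\re(s)<0$. We show that, at non-integral points of the closed half-plane $\re(s)\le 0$, the property fails inside one small curve around each trivial zero and holds everywhere outside these curves. We bound the curves explicitly and find their asymptotic size in terms of Martinet's constants. Any common zero-free half-plane yields the property on an unbounded open subset of the critical strip. Under the Extended Riemann Hypothesis we describe the Northcott region, up to its boundary, in all of $\re(s)<1/2$.
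\end{abstract}

\maketitle

\section{Introduction}

Pazuki and Pengo \cite{PP} proposed to regard special values of $L$-functions as heights, and asked when these heights satisfy a finiteness theorem like that of Northcott. For a number field $K$ and $s=\sigma+i\tau\in\C$, let $\zeta_K^*(s)$ be the leading Laurent coefficient of $\zeta_K$ at $s$, and consider the set of isomorphism classes
\[S_{B,s}=\{[K]:|\zeta_K^*(s)|\le B\}.\]
We say that the \emph{Northcott property holds} at $s$ if $S_{B,s}$ is finite for every $B>0$. By \cite{PP}, it holds at an integer $n$ exactly when $n\le0$.

Arbitrary complex $s$ were treated by G\'en\'ereux, Lal\'in, and Li \cite{GLL} for function fields, and by G\'en\'ereux and Lal\'in \cite{GL} for number fields. The main theorem of \cite{GL} gives the Northcott property for $\sigma<0$, outside discs around the negative integers and outside a neighborhood of the entire imaginary axis: as $\sigma\to0^-$ it requires $|\tau|\gg\sigma^{-2}$. The same article shows that the property fails in much smaller punctured discs around the negative integers, and also for $1/2<\sigma<1$ and $\sigma>1$. Later, Caro, Pazuki, and Pengo \cite{CPP} proved that even the Bogomolov property fails at real $s\ge1/2$, and that for $\sigma<0$ the fields in $S_{B,s}$ have bounded root discriminant. These works leave open the rings between the two families of discs, the neighborhood of the imaginary axis, and the strip $0<\sigma<1/2$.

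Our purpose is to treat all three regions. Let $\Delta_K$ be the discriminant of $K$, and define the exponent
\[h(s)=\liminf_{|\Delta_K|\to\infty}\frac{\log|\zeta_K^*(s)|}{\log|\Delta_K|}.\]
If $h(s)>0$, the Northcott property holds at $s$ by Hermite's theorem. If $h(s)<0$, then $S_{B,s}$ is infinite for every $B>0$. Let $\gamma$ be Euler's constant, and put
\[A=2e^\gamma=3.5621\dots,\qquad R_0=1/A=0.2807\dots.\]
For $m\ge1$, put
\[R_m=a_m(1+\sqrt{a_m}),\qquad\text{where}\quad
a_m=\begin{cases}A^{-2m-1}/m!^2&\text{if $m$ is odd},\\
\sqrt{2/\pi}\,(eA)^{-m-1/2}/m!&\text{if $m$ is even}.\end{cases}\]
Our first two results are unconditional.

\begin{thm}\label{thm:left}
There are continuous functions $\rho_0:[\frac\pi2,\frac{3\pi}2]\to(0,R_0]$ and $\rho_m:\R/2\pi\Z\to(0,R_m]$, for $m\ge1$, with the following property. Let $s\notin\Z$ with $\sigma\le0$, and write $s=-m+re^{i\vartheta}$, where $-m$ is an integer nearest to $s$. Then $h(s)$ has the sign of $r-\rho_m(\vartheta)$. In particular:
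\begin{itemize}
\item The Northcott property holds at $s$ if $r>\rho_m(\vartheta)$, and hence whenever $r>R_m$.
\item The set $S_{B,s}$ is infinite for every $B>0$ if $r<\rho_m(\vartheta)$.
\end{itemize}
\end{thm}

Thus each undecided ring of \cite{GL} is replaced by a curve. The unbounded region along the imaginary axis is replaced by an arc around $0$, inside which the property does fail. Table \ref{tab:radii} compares the explicit radii with the best ones in \cite{GL}, which were found by computer.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Center&$0$&$-1$&$-2$&$-3$&$-4$&$-5$\\ \hline
\cite[Table 1]{GL}&--&$9.26\cdot10^{-2}$&$2.11\cdot10^{-2}$&$4.47\cdot10^{-6}$&$1.14\cdot10^{-4}$&$6.14\cdot10^{-11}$\\ \hline
$R_m$&$0.281$&$2.55\cdot10^{-2}$&$1.42\cdot10^{-3}$&$3.83\cdot10^{-6}$&$1.22\cdot10^{-6}$&$5.93\cdot10^{-11}$\\ \hline
\end{tabular}\medskip
\caption{Radii beyond which the Northcott property holds.}\label{tab:radii}
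\end{table}

As in \cite{GL}, the starting point is the functional equation. There, the discriminant and the Euler product are bounded separately. However, the Euler product can only be small if $K$ has many primes of small norm, and such primes increase the discriminant. The Basic Inequality of Tsfasman and Vl\u{a}du\c{t} \cite{TV} shows that the second effect always outweighs the first. The same trade-off is used in \cite{TV} to bound the Brauer--Siegel ratio. Harnack's inequality then shows that $h$ changes sign only once on each ray from a negative integer.

The curves are very nearly circles, and their radii are given by a formula of Cauchy--Hadamard type. Let $\alpha_\R$ (respectively $\alpha_\C$) be the smallest limit of root discriminants along sequences of distinct number fields in which the proportion of real embeddings tends to $1$ (respectively $0$). These are Martinet's constants \cite{Martinet}, with the signature prescribed asymptotically. Odlyzko's bounds and the towers of \cite{HMR} give $60.8<\alpha_\R<858$ and $22.3<\alpha_\C<78.5$.

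\begin{thm}\label{thm:size}
For $m\ge1$, let
\[\bar\rho_m=\limsup_{|\Delta_K|\to\infty}|\zeta_K^*(-m)|^{-1/\ord_{-m}\zeta_K},\]
where $K$ runs over the fields with $\zeta_K(-m)=0$. Then $|\log(\rho_m(\vartheta)/\bar\rho_m)|\le5R_m\log(1/R_m)$ for all $\vartheta$. Moreover,
\[\lim_{\substack{m\to\infty\\ m\text{ even}}}\left(m!\,\bar\rho_m\right)^{1/m}=\frac{2\pi}{\alpha_\R},\qquad
\lim_{\substack{m\to\infty\\ m\text{ odd}}}\left(m!\,\sqrt{\bar\rho_m}\right)^{1/m}=\frac{2\pi}{\alpha_\C}.\]
\end{thm}

For even $m$, the inner and outer radii in \cite{GL} differ by a factor $m!\,e^{O(m)}$. Theorem \ref{thm:size} closes this gap. It also shows that an explicit determination of the curves would determine $\alpha_\R$ and $\alpha_\C$.

Inside the critical strip, information about zeros is unavoidable (Remark \ref{rem:baire}). For $\frac12\le\theta\le1$, let $\mathrm H(\theta)$ be the statement that no Dedekind zeta function vanishes in $\re(s)>\theta$. Thus $\mathrm H(1)$ is trivial, and $\mathrm H(\frac12)$ is the Extended Riemann Hypothesis (ERH).

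\begin{thm}\label{thm:quasi}
Assume $\mathrm H(\theta)$, and let $0<\sigma<1-\theta$. There is a $\tau_\sigma$ such that $h(s)>0$ for $|\tau|\ge\tau_\sigma$, so that the Northcott property holds at these points. If $\sigma\le\frac14$, one may take $\tau_\sigma=1$.
\end{thm}

A recent preprint of Cureton and Thorner \cite[Theorem 1.1]{CT} proves $\mathrm H(\frac{31}{32})$; see also \cite{Liu1}. With that input, the Northcott property holds for all $s$ with $\sigma<\frac1{32}$ and $|\tau|\ge1$. With ERH we can describe the whole left half of the strip.

\begin{thm}\label{thm:ERH}
Assume ERH. There are a Jordan domain $\Omega\ni0$, contained in the triangle with vertices $\frac12$ and $-\frac12\pm i$, and a continuous even function $b$ with $0\le b(\tau)\le\min\{|\tau|/\pi,\frac14\}$, such that for $0<\sigma<\frac12$:
\begin{itemize}
\item If $s\in\Omega$ or $\sigma>\frac12-b(\tau)$, then $h(s)<0$, and $S_{B,s}$ is infinite for every $B>0$.
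\item If $s\in\partial\Omega$ or $\sigma=\frac12-b(\tau)$, then $h(s)=0$.
\item At all other points $h(s)>0$, and the Northcott property holds.
\end{itemize}
Moreover, for all sufficiently large $|\tau|$,
\begin{equation}\label{eq:width}
\frac1{\log|\tau|\,(\log\log|\tau|)^2}\ll b(\tau)\le\frac{0.176}{\log\log|\tau|}.
\end{equation}
\end{thm}

Proofs of ERH have been announced very recently; see Liu \cite{Liu2}, who also describes an earlier argument by OpenAI. We keep $\mathrm H(\theta)$ and ERH as stated hypotheses, so that any dependence on these preprints is visible.

Under ERH, the Northcott region thus comes arbitrarily close to the critical line, both at large height and near $s=\frac12$. Whether it meets the real segment $(0,\frac12)$ turns out to be the question of whether Serre's discriminant bound can be improved. As usual, $r_1$ and $r_2$ count the real and complex places of $K$.

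\begin{thm}\label{thm:real}
Assume ERH. The following are equivalent.
\begin{enumerate}
\item The Northcott property holds at some point of $(0,\frac12)$.
\item It holds on $(\sigma_0,\frac12)$ for some $\sigma_0<\frac12$.
\item For some $\varepsilon>0$, all but finitely many $K$ satisfy
$|\Delta_K|^{1-\varepsilon}\ge(8\pi e^{\gamma+\pi/2})^{r_1}(8\pi e^\gamma)^{2r_2}$.
\end{enumerate}
\end{thm}

We do not decide the Northcott property on the curves where $h(s)=0$, and we do not determine the exact order of $b(\tau)$.

Section \ref{sec:background} collects facts on the $\Gamma$-factors and on the invariants of Tsfasman and Vl\u{a}du\c{t}, and Section \ref{sec:formula} expresses $h$ in terms of these invariants. Theorems \ref{thm:left} and \ref{thm:size} are proved in Section \ref{sec:left}, and the remaining theorems in Section \ref{sec:inside}.

\section{Background and notation}\label{sec:background}

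Throughout, $d_K=r_1+2r_2$ is the degree of $K$, $\psi=\Gamma'/\Gamma$, and
\[x=\tfrac12-\sigma,\qquad z=\tfrac12-s.\]
The letter $p$ denotes a prime, $q$ a prime power, and $v$ one of the symbols $\R,\C$. For $s\notin\Z$, the functional equation gives
\begin{equation}\label{eq:fe}
|\zeta_K(s)|=|\Delta_K|^x\,\gamma_\R(s)^{r_1}\gamma_\C(s)^{2r_2}\,|\zeta_K(1-s)|,
\end{equation}
where
\begin{equation}\label{eq:gammas}
\begin{aligned}
\gamma_\R(s)&=\pi^{-x}\left|\frac{\Gamma(\frac14+\frac z2)}{\Gamma(\frac14-\frac z2)}\right|
=\sqrt{\frac2\pi}\,(2\pi)^{-x}\left|\Gamma(1-s)\sin\frac{\pi s}2\right|,\\
\gamma_\C(s)^2&=(2\pi)^{-2x}\left|\frac{\Gamma(\frac12+z)}{\Gamma(\frac12-z)}\right|
=\frac1\pi(2\pi)^{-2x}\left|\Gamma(1-s)^2\sin\pi s\right|.
\end{aligned}
\end{equation}
Both factors equal $1$ on the critical line.

\begin{lem}\label{lem:gamma}
\begin{enumerate}
\item For fixed $x>0$, the function $\gamma_v(s)$ is nondecreasing in $|\tau|$.
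\item We have $\partial_x\log\gamma_\R=J_\R-\log(8\pi e^{\gamma+\pi/2})$ and $\partial_x\log\gamma_\C=J_\C-\log(8\pi e^\gamma)$, where
\[J_\R=\sum_{\beta\in\frac12+2\Z_{\ge0}}\frac2\beta\left(1-\re\frac{\beta^2}{\beta^2-z^2}\right),\qquad
J_\C=\sum_{\beta\in\frac12+\Z_{\ge0}}\frac1\beta\left(1-\re\frac{\beta^2}{\beta^2-z^2}\right).\]
All terms are positive if $0<x\le|\tau|$, and all are negative if $\tau=0$ and $0<x<\frac12$.
\item For $0\le x\le\frac12$ and $|\tau|\ge1$, we have $\log\gamma_v(s)=x(\log|\tau|+O(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
For $c>0$, Gauss's product gives
\[\left|\frac{\Gamma(c+z)}{\Gamma(c-z)}\right|=\lim_{N\to\infty}N^{2x}\prod_{k=0}^N\left(1-\frac{4(k+c)x}{(k+c+x)^2+\tau^2}\right)^{1/2},\]
which proves (1). Differentiating \eqref{eq:gammas}, we get
\begin{align*}
\partial_x\log\gamma_\R&=-\log\pi+\tfrac12\re\left(\psi(\tfrac14+\tfrac z2)+\psi(\tfrac14-\tfrac z2)\right),\\
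\partial_x\log\gamma_\C&=-\log2\pi+\tfrac12\re\left(\psi(\tfrac12+z)+\psi(\tfrac12-z)\right).
\end{align*}
Stirling's formula now gives (3). The partial fraction expansion of $\psi$ gives the formulas in (2), since $\psi(\frac14)=-\gamma-\frac\pi2-\log8$ and $\psi(\frac12)=-\gamma-\log4$. If $0<x\le|\tau|$, then $\re(z^2)\le0$ and so $|\beta^2-z^2|>\beta^2$. The case $\tau=0$ is clear.
\end{proof}

Let $N_q(K)$ be the number of prime ideals of $K$ of norm $q$. To $K\ne\Q$ we attach the vector
\[\phi(K)=\frac1{\log|\Delta_K|}\left(r_1,\,2r_2,\,(N_q(K))_q\right).\]
Its coordinates are uniformly bounded, because $N_q(K)\le d_K\ll\log|\Delta_K|$ by Minkowski's bound. Let $\Phi$ be the set of coordinatewise limits $\phi=(\phi_\R,\phi_\C,(\phi_q)_q)$ of sequences $\phi(K_i)$ with $|\Delta_{K_i}|\to\infty$. It is compact in the product topology. Up to normalization these are the invariants of \cite{TV}, which in our notation are $2\phi_\R$, $\phi_\C$, and $2\phi_q$.

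We write $\nu=\phi_\R+\phi_\C$, so that $1/\nu$ is the limit of the logarithms of the root discriminants. For each prime $p$,
\begin{equation}\label{eq:trivial}
\sum_{f\ge1}f\phi_{p^f}\le\nu.
\end{equation}
In particular $\nu=0$ only for $\phi=0$. Infinite class field towers of imaginary and of real quadratic fields provide nonzero elements of $\Phi$ with $\phi_\R=0$ and with $\phi_\C=0$. We will use the following unconditional refinement of Odlyzko's bound.

\begin{thm}[{\cite[Section 3]{TV}}]\label{thm:TV}
Every $\phi\in\Phi$ satisfies
\[\phi_\R\log(4\pi e^{\gamma+1})+\phi_\C\log(4\pi e^\gamma)+4\sum_q\phi_q\log q\sum_{j\ge1}\frac1{q^j+1}\le1.\]
\end{thm}

The curves in our theorems come from the next two lemmas. We say that a function $f$ on $(0,1)$ \emph{crosses upward} if $f(r)\le0$ implies $f(r')<0$ for all $r'<r$. This property passes to a pointwise minimum of functions, provided that the minimum is attained.

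\begin{lem}\label{lem:cross}
Let $I$ be a topological space, and let $f$ be continuous on $I\times(0,1)$. If each $f(t,\cdot)$ crosses upward, then there is a continuous $\rho:I\to[0,1]$ such that $f(t,r)$ has the sign of $r-\rho(t)$.
\end{lem}

\begin{proof}
Take $\rho(t)=\sup(\{0\}\cup\{r:f(t,r)<0\})$. The assertion on signs is immediate. For $0<r<1$, the sets $\{\rho>r\}=\{f(\cdot,r)<0\}$ and $\{\rho<r\}=\{f(\cdot,r)>0\}$ are open, so $\rho$ is continuous.
\end{proof}

\begin{lem}\label{lem:harnack}
Let $P$ be a positive harmonic function on the unit disc, and let $c\ge0$. For every $\vartheta$, the function $P(re^{i\vartheta})+c\log r$ crosses upward.
\end{lem}

\begin{proof}
Harnack's inequality gives $|\nabla\log P|\le2/(1-r^2)$. Since $2\log(1/r)<1/r-r$,
\[\partial_r\log\frac{P(re^{i\vartheta})}{\log(1/r)}\ge\frac1{r\log(1/r)}-\frac2{1-r^2}>0.\]
Hence $(P(re^{i\vartheta})+c\log r)/\log(1/r)$ is strictly increasing.
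\end{proof}

\section{A formula for the exponent}\label{sec:formula}

For $\phi\in\Phi$, define
\[Z_\phi(s)=-\sum_q\phi_q\log|1-q^{s-1}|,\qquad
F_\phi(s)=x+\phi_\R\log\gamma_\R(s)+\phi_\C\log\gamma_\C(s)+Z_\phi(s).\]
In the next statement, the cases $\theta=\frac12$ and $\theta=1$ of \eqref{eq:stark} are in \cite{TV}, and go back to Stark \cite{Stark} and Ihara \cite{Ihara}. Under ERH, the limit \eqref{eq:limit} in the proof is due to Zykin \cite{Zykin}. We give a proof that covers every $\theta$, and also the line $\sigma=0$ without any hypothesis.

\begin{prop}\label{prop:formula}
Assume $\mathrm H(\theta)$, where $\frac12\le\theta\le1$. For $\phi\in\Phi$ and $u\ge\theta$,
\begin{equation}\label{eq:stark}
\phi_\R\left(\log\pi-\psi(\tfrac u2)\right)+\phi_\C\left(\log2\pi-\psi(u)\right)+2\sum_q\frac{\phi_q\log q}{q^u-1}\le1.
\end{equation}
The function $F_\phi(s)$ is jointly continuous in $(\phi,s)$ for $\sigma\le1-\theta$ and $s\notin\Z$, and it is harmonic in $s$ in the interior of this set. If $s\notin\Z$, and if $\sigma<1-\theta$ or $\sigma=0$, then
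\[h(s)=\min_{\phi\in\Phi}F_\phi(s).\]
In particular, $h$ is continuous on the set of these $s$.
\end{prop}

\begin{proof}
Let $K$ run through a sequence with $\cL:=\log|\Delta_K|\to\infty$ and $\phi(K)\to\phi$. Put
\[\xi_K(w)=w(w-1)|\Delta_K|^{w/2}\left(\pi^{-w/2}\Gamma(\tfrac w2)\right)^{r_1}\left((2\pi)^{-w}\Gamma(w)\right)^{r_2}\zeta_K(w),\qquad g_K=\frac1\cL\frac{\xi_K'}{\xi_K}.\]
The Hadamard factorization gives (see \cite{Stark})
\begin{equation}\label{eq:hadamard}
\re g_K(w)=\frac1\cL\sum_\eta\re\frac1{w-\eta},
\end{equation}
where $\eta$ runs over the nontrivial zeros. On $\re(w)>\theta$ the $g_K$ are therefore holomorphic with nonnegative real part. For $\re(w)>1$, dominated convergence shows that they tend to
\[g(w)=\frac12\Big(1+\phi_\R(\psi(\tfrac w2)-\log\pi)+\phi_\C(\psi(w)-\log2\pi)\Big)-\sum_q\frac{\phi_q\log q}{q^w-1}.\]
Functions with nonnegative real part that are bounded at one point are locally uniformly bounded. By Vitali's theorem, the $g_K$ converge locally uniformly on $\re(w)>\theta$ to a continuation of $g$ with $\re g\ge0$. The sum over $q$ is a Dirichlet series with nonnegative coefficients, so by Landau's theorem it converges in this half-plane. This gives \eqref{eq:stark} for $u>\theta$, and for $u=\theta$ by monotone convergence. It follows that
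\begin{equation}\label{eq:tail}
\sum_{q>Y}\phi_qq^{-\theta}\le\frac1{\log Y}\qquad(Y>1).
\end{equation}
Hence the series $Z_\phi(s)$ converges uniformly in $\phi$ and in $\sigma\le1-\theta$, which gives the continuity and harmonicity.

We claim that, for $s$ as in the statement,
\begin{equation}\label{eq:limit}
\cL^{-1}\log|\zeta_K(1-s)|\longrightarrow Z_\phi(s).
\end{equation}
For $\sigma<0$ this is dominated convergence. For $\sigma<1-\theta$ it follows by integrating $g_K$ from $2$ to $1-s$ and removing the elementary factors of $\xi_K$.

It remains to treat $1-s=1+it$ with $t\ne0$ fixed. Constants may now depend on $t$. By \cite[Lemma 2.3]{LMO}, every nonreal zero satisfies
\[1-\re(\eta)\gg\frac1{\cL+d_K\log(|\im(\eta)|+2)}.\]
So there is a $c>0$ such that $|u+it-\eta|\ge c/\cL$ for all $\eta$ and all $u\ge1$. Put $u_0=1+1/\cL$. For $u_0\le u\le2$, the inequality $g_K(u)\ge0$ gives
\[\left|\frac{\zeta_K'}{\zeta_K}(u+it)\right|\le-\frac{\zeta_K'}{\zeta_K}(u)\ll\cL,\]
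and therefore $g_K(u+it)\ll1$. For $1\le u\le u_0$ we have
\[0\le\re\frac1{u+it-\eta}\le\left(1+\frac1c\right)^2\re\frac1{u_0+it-\eta},\]
so \eqref{eq:hadamard} gives $\re g_K(u+it)\ll1$ there too. Thus the functions $u\mapsto\cL^{-1}\log|\zeta_K(u+it)|$ are uniformly Lipschitz on $[1,2]$. They converge on $(1,2]$, and $Z_\phi$ is continuous up to $\sigma=0$. This proves \eqref{eq:limit}.

At the points under consideration $\zeta_K^*(s)=\zeta_K(s)\ne0$. By \eqref{eq:fe} and \eqref{eq:limit}, $\cL^{-1}\log|\zeta_K^*(s)|\to F_\phi(s)$. Every sequence of distinct fields has a subsequence along which $\phi(K)$ converges, so the formula for $h$ follows.
\end{proof}

We will use Proposition \ref{prop:formula} in the following form. Given constants $D_\R,D_\C$, put
\[G_v(s)=x\log D_v+\log\gamma_v(s),\qquad E_\phi=1-\phi_\R\log D_\R-\phi_\C\log D_\C.\]
Then
\begin{equation}\label{eq:split}
F_\phi=\phi_\R G_\R+\phi_\C G_\C+(xE_\phi+Z_\phi).
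\end{equation}
Since $F_0=x>0$, we obtain the criterion
\begin{equation}\label{eq:criterion}
h(s)>0\quad\text{if}\quad G_\R(s)>0,\ \ G_\C(s)>0,\ \text{ and }\ xE_\phi+Z_\phi(s)\ge0\ \text{ for all }\phi\in\Phi.
\end{equation}

\section{To the left of the critical strip}\label{sec:left}

In this section $\sigma\le0$ and $\theta=1$, so no hypothesis is made. We take Odlyzko's constants
\[D_\R=4\pi e^{\gamma+1}=2\pi eA,\qquad D_\C=4\pi e^\gamma=2\pi A.\]

\subsection{Away from the integers}

We first show that the Euler product costs nothing.

\begin{lem}\label{lem:primes}
For $\phi\in\Phi$ and $\sigma\le0$, we have $xE_\phi+Z_\phi(s)\ge\frac14E_\phi\ge0$. Moreover, $Z_\phi$ is continuously differentiable on $\sigma\le0$, with $|\nabla Z_\phi|\le\frac38E_\phi$.
\end{lem}

\begin{proof}
Since $q^j+1\le\frac32q^j$, Theorem \ref{thm:TV} gives
\[\sum_q\frac{\phi_q\log q}{q-1}\le\frac38E_\phi.\]
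The second assertion follows by termwise differentiation. Next,
\[\log|1-q^{s-1}|\le\log\left(1+\frac1q\right)\le\frac23\cdot\frac{\log q}{q-1}.\]
Indeed, $\frac23\log q>1$ for $q\ge5$, and the cases $q=2,3,4$ are checked directly. Hence $Z_\phi\ge-\frac14E_\phi$, and we conclude because $x\ge\frac12$.
\end{proof}

It remains to study the $\Gamma$-factors.

\begin{lem}\label{lem:discs}
If $m\ge1$ and $R_m\le|s+m|\le\frac12$, then $G_\R(s)>0$ and $G_\C(s)>0$.
\end{lem}

\begin{proof}
Let $r=|s+m|$. On the disc $|w-m-1|\le\frac12$ we have $|\psi'(w)|\le\sum_{k\ge0}(m+k+\frac12)^{-2}\le1/m$. Also $0<\psi(m+1)\le\log(m+1)-\frac1{2(m+1)}$. So $|\psi|\le\log(m+2)$ on this disc, and
\[|\Gamma(1-s)|\ge m!\,(m+2)^{-r}.\]
The product expansions of sine and cosine give $|\sin w|\ge\sin|w|$ and $|\cos w|\ge\cos|w|$ for $|w|\le\frac\pi2$.

Put $a_m^\C=A^{-2m-1}/m!^2$ and $a_m^\R=\sqrt{2/\pi}\,(eA)^{-m-1/2}/m!$. For $m\ge2$ we have $a_m^\C\le a_m^\R$, since $A>e$. By \eqref{eq:gammas},
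\begin{align*}
e^{2G_\C(s)}&\ge\frac{\sin\pi r}{\pi a_m^\C}\,(A(m+2))^{-2r}&&\text{for all }m,\\
e^{G_\R(s)}&\ge\frac{2\sin(\pi r/2)}{\pi a_m^\R}\,(eA(m+2))^{-r}&&\text{for even }m,\\
e^{G_\R(s)}&\ge\frac{(eA)^m\,m!}{\sqrt{\pi(m+2)}}>1&&\text{for odd }m.
\end{align*}
The first two lower bounds are at least
\[f(r)=\frac{\sin\pi r}{\pi a_m}\,(A(m+2))^{-2r}.\]
As $\log f$ is concave, it suffices to show that $f(\frac12)>1$ and $f(R_m)>1$. These conditions read
\[\pi A(m+2)a_m<1,\qquad \log(1+\sqrt{a_m})>2R_m\log(A(m+2))+\log\frac{\pi R_m}{\sin\pi R_m}.\]

For $m=1$ we have $a_1=0.02212\dots$ and $R_1=0.02541\dots$. Then $3\pi Aa_1<0.75$, and the three terms of the second inequality are $0.1386\dots$, $0.1204\dots$, and $0.0010\dots$.

For $m\ge2$ we have $a_m\le a_2<0.0014$ and $A(m+2)a_m\le4Aa_2<0.02$, which gives the first inequality. In the second, the left side is at least $0.9\sqrt{a_m}$. Since $R_m\le1.04a_m$ and $\log X\le\sqrt X$, the right side is at most $0.3\sqrt{a_m}+2R_m^2<0.4\sqrt{a_m}$.
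\end{proof}

\begin{lem}\label{lem:zero}
Let $s=re^{i\vartheta}$ with $\sigma\le0$. If $R_0<r\le\frac12$, then $G_v(s)>0$. If $0<r\le R_0$, then $\partial_rG_v+\frac32G_v>0$.
\end{lem}

\begin{proof}
The Taylor series of $\log\Gamma(1\pm s)$ and \eqref{eq:gammas} give
\begin{align}
G_\C&=\frac12\log(Ar)+|\sigma|\log2+\sum_{k\ge3\text{ odd}}\frac{\zeta(k)}k\re(s^k),\label{eq:GC}\\
G_\R&=G_\C+|\sigma|+\frac12\log\left|e\tan\frac{\pi s}2\right|.\label{eq:GR}
\end{align}
For odd $k$ we have $|\re(s^k)|\le|s^k-(i\tau)^k|\le k|\sigma|r^{k-1}$. For $r\le\frac12$, the sum in \eqref{eq:GC} is therefore at most $\frac13\zeta(3)|\sigma|\le|\sigma|\log2$ in absolute value. So $G_\C\ge\frac12\log(Ar)$.

Comparing the power series of $\arctan$ and $\tanh^{-1}$ shows that $|\tan(\pi s/2)|\ge\tanh(\pi r/2)$. Since $e\tanh(\pi/(2A))=1.12\dots$ and $\tanh$ is concave and increasing on $[0,\infty)$, we get $|e\tan(\pi s/2)|\ge\min\{Ar,1\}$. This proves the first assertion. It also shows that, for $r\le R_0$,
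\[\tfrac32rG_v\ge\tfrac32r\log(Ar)\ge-\frac3{2eA}>-0.16.\]
On the other hand, for $r\le R_0$, equation \eqref{eq:GC} gives
\[r\partial_rG_\C\ge\frac12-\frac{\zeta(3)r^3}{1-r^2}>0.47.\]
By \eqref{eq:GR}, $r\partial_r(G_\R-G_\C)=|\sigma|+\frac12\re(\pi s/\sin\pi s)$. This is positive, because $|\pi s|<1$ implies $|\sin(\pi s)/(\pi s)-1|<1$. The second assertion follows.
\end{proof}

\begin{prop}\label{prop:outside}
If $\sigma\le0$ and $|s+m|>R_m$ for all integers $m\ge0$, then $h(s)>0$.
\end{prop}

\begin{proof}
If $s$ is within $\frac12$ of an integer, Lemmas \ref{lem:discs} and \ref{lem:zero} give $G_v(s)>0$. Otherwise, moving $s$ vertically toward the real axis, we meet one of the circles $|s+m|=\frac12$, and $G_v(s)>0$ by Lemma \ref{lem:gamma}(1). Now apply Lemma \ref{lem:primes} and \eqref{eq:criterion}.
\end{proof}

\subsection{The neighborhood of the trivial zeros}

Fix $m\ge0$, and put $c_\phi=\phi_\R+\frac12\phi_\C$ if $m$ is even and $c_\phi=\frac12\phi_\C$ if $m$ is odd. This is the limit of $(\ord_{-m}\zeta_K)/\log|\Delta_K|$ as $\phi(K)\to\phi$. By \eqref{eq:gammas}, the function
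\[H_\phi(s)=F_\phi(s)-c_\phi\log|s+m|\]
extends continuously to $s=-m$. For $m\ge1$ it is harmonic on $|s+m|<1$. Since $c_\phi>0$ for some $\phi$, we have $h(s)\to-\infty$ as $s\to-m$.

\begin{proof}[Proof of Theorem \ref{thm:left}]
It suffices to show that each function $r\mapsto F_\phi(-m+re^{i\vartheta})$ crosses upward on $(0,\frac12)$. Indeed, the same then holds for $h$, and Lemma \ref{lem:cross} provides $\rho_m$. We have just seen that $\rho_m>0$. Proposition \ref{prop:outside} gives $\rho_m\le R_m$ and covers the points with $r\ge\frac12$.

Let $m\ge1$. The function
\begin{equation}\label{eq:P}
P_\phi(s)=F_\phi(s)-c_\phi\log(2|s+m|)
\end{equation}
is harmonic near the disc $|s+m|\le\frac12$. It is positive on the boundary by Proposition \ref{prop:outside}, and hence positive inside. So Lemma \ref{lem:harnack} applies.

For $m=0$ only a half-disc is available, and we argue directly. Put $V=xE_\phi+Z_\phi$. Since $\partial_rx\ge0$, Lemma \ref{lem:primes} gives
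\[\partial_rV\ge-\tfrac38E_\phi\ge-\tfrac32V.\]
Suppose that $F_\phi(s)\le0$. Then $r\le R_0$, $\phi\ne0$, and $V\le-\sum_v\phi_vG_v$. By Lemma \ref{lem:zero},
\[\partial_rF_\phi\ge\sum_v\phi_v\left(\partial_rG_v+\tfrac32G_v\right)>0.\]
A differentiable function whose derivative is positive wherever the function is nonpositive crosses upward.
\end{proof}

\subsection{The size of the curves}

\begin{proof}[Proof of Theorem \ref{thm:size}]
If $c_\phi>0$, put $\rho_\phi=\exp(-H_\phi(-m)/c_\phi)$. Along a sequence with $\phi(K)\to\phi$, equation \eqref{eq:fe} gives
\[\frac{\log|\zeta_K^*(-m)|}{\log|\Delta_K|}\longrightarrow H_\phi(-m).\]
So $|\zeta_K^*(-m)|^{-1/\ord_{-m}\zeta_K}$ tends to $\rho_\phi$ if $c_\phi>0$. If $c_\phi=0$ it tends to $0$, because then $H_\phi=P_\phi>0$. Thus $\bar\rho_m=\sup\rho_\phi$, taken over the $\phi$ with $c_\phi>0$.

Fix $\vartheta$. For each such $\phi$, the function $F_\phi(-m+re^{i\vartheta})$ has a unique zero $r=r_\phi$ in $(0,\frac12)$, and $\rho_m(\vartheta)=\sup r_\phi\le R_m$. By \eqref{eq:P}, the values of $P_\phi$ at this zero and at $-m$ are $c_\phi\log\frac1{2r_\phi}$ and $c_\phi\log\frac1{2\rho_\phi}$. By Harnack's inequality, their ratio lies between $\frac{1-2r_\phi}{1+2r_\phi}$ and its reciprocal. Therefore
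\[\left|\log\frac{r_\phi}{\rho_\phi}\right|\le\frac{4r_\phi}{1-2r_\phi}\log\frac1{2r_\phi}\le5R_m\log\frac1{R_m}.\]
Taking suprema proves the first assertion.

Now let $m\to\infty$ with fixed parity. For even $m$ put $\epsilon=1$, $\alpha=\alpha_\R$, and $\kappa_\phi=\phi_\C/(2\phi_\R+\phi_\C)$. For odd $m$ put $\epsilon=2$, $\alpha=\alpha_\C$, and $\kappa_\phi=\phi_\R/\phi_\C$. In both cases $\nu/c_\phi=\epsilon(1+\kappa_\phi)$. Let $\ell_\phi=1/\nu-\log2\pi$. Theorem \ref{thm:TV} gives $\ell_\phi\ge\log A>1$, and by definition $\log(\alpha/2\pi)$ is the minimum of $\ell_\phi$ subject to $\kappa_\phi=0$.

By \eqref{eq:trivial}, $Z_\phi(-m)=O(\nu)$. Together with \eqref{eq:gammas}, this gives $H_\phi(-m)/\nu=\log m!+(m+O(1))\ell_\phi$, uniformly in $\phi$. Hence
\[-\frac1m\log\left(m!\,\bar\rho_m^{\,1/\epsilon}\right)
=\inf_\phi\left(\kappa_\phi\frac{\log m!}m+(1+\kappa_\phi)\big(1+O(1/m)\big)\ell_\phi\right).\]
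Choosing the best $\phi$ with $\kappa_\phi=0$ shows that the upper limit is at most $\log(\alpha/2\pi)$. Consequently, elements that attain the infimum up to $1/m$ have $\kappa_\phi=O(1/\log m)$ and $\ell_\phi=O(1)$. Any limit point of these elements in $\Phi$ is nonzero and has $\kappa_\phi=0$, so it has $\ell_\phi\ge\log(\alpha/2\pi)$. Thus the lower limit is at least $\log(\alpha/2\pi)$.
\end{proof}

\section{The left half of the critical strip}\label{sec:inside}

\subsection{The case of a zero-free half-plane}

We need a substitute for Lemma \ref{lem:primes}.

\begin{lem}\label{lem:quarter}
Let $x>0$ and $u=\frac12+x$. If $x\ge\frac14$ or $2x\log q\ge1$, then
\[\frac{2x\log q}{q^u-1}\ge\log(1+q^{-u}).\]
\end{lem}

\begin{proof}
The second case is clear. In the first, $t=q^{-u}\le2^{-3/4}<\frac23$. Using $\log(1/t)\ge2(1-t)/(1+t)$ and $(1+t)\log(1+t)\le t+t^2/2$, we get
\[\frac{2x\log q}{q^u-1}=\frac{2x}u\cdot\frac{t\log(1/t)}{1-t}\ge\frac43\cdot\frac t{1+t}\ge\log(1+t).\qedhere\]
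\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Take Stark's constants $D_\R=4\pi e^\gamma$ and $D_\C=2\pi e^\gamma$, and let $u=1-\sigma\in(\theta,1)$. Since $\psi$ is increasing, \eqref{eq:stark} gives $E_\phi\ge2\sum_q\phi_q\log q/(q^u-1)$. Therefore
\[xE_\phi+Z_\phi(s)\ge\sum_q\phi_q\left(\frac{2x\log q}{q^u-1}-\log(1+q^{-u})\right).\]
By Lemma \ref{lem:quarter} and \eqref{eq:trivial}, this is at least $-\nu e^{1/(2x)}$. By Lemma \ref{lem:gamma}(3), $G_v(s)\to\infty$ as $|\tau|\to\infty$. So \eqref{eq:split} gives the first assertion.

If $\sigma\le\frac14$, the sum above is nonnegative. By \eqref{eq:criterion}, it remains to show that $G_v(s)>0$ for $|\tau|\ge1$. For $0<x\le\frac12$ and $|\tau|\ge1$,
\[\left|\tfrac14-z^2\right|^2=\left(\tfrac14+\tau^2\right)^2+x^2\left(x^2+2\tau^2-\tfrac12\right)\ge\left(\tfrac54\right)^2.\]
Keeping only the term $\beta=\frac12$ in Lemma \ref{lem:gamma}(2), we obtain
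\[\partial_xG_\R\ge\tfrac{16}5-\tfrac\pi2-\log2>0,\qquad\partial_xG_\C\ge\tfrac85-\log4>0.\]
Since $G_v=0$ at $x=0$, the result follows.
\end{proof}

\begin{rem}\label{rem:baire}
Suppose that the Northcott property holds on a nonempty open subset of the critical strip. Apart from the countably many zeros of Dedekind zeta functions, this subset is covered by the closed sets
\[\{s:|\zeta_K(s)|\ge1\text{ whenever }|\Delta_K|>N\},\qquad N=1,2,\dots.\]
By Baire's theorem one of them contains a disc in the strip. A smaller disc avoids the zeros of the finitely many remaining $\zeta_K$. So any result like Theorem \ref{thm:quasi} implies that all Dedekind zeta functions have a common zero-free disc in the strip.
\end{rem}

\subsection{The case of the Extended Riemann Hypothesis}

From now on we assume ERH and take Serre's constants $D_\R=8\pi e^{\gamma+\pi/2}$ and $D_\C=8\pi e^\gamma$. Then $\partial_xG_v=J_v$, and \eqref{eq:stark} at $u=\frac12$ becomes
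\begin{equation}\label{eq:GRHbasic}
2\sum_q\frac{\phi_q\log q}{\sqrt q-1}\le E_\phi.
\end{equation}
Expanding in powers of $q$, we deduce that for $x\ge0$,
\begin{equation}\label{eq:termwise}
xE_\phi+Z_\phi(s)\ge\sum_q\sum_{j\ge1}\frac{\phi_q}{jq^{j/2}}\left(2x\log q^j+q^{-jx}\cos(\tau\log q^j)\right).
\end{equation}

\begin{lem}\label{lem:sector}
Let $\tau\ne0$. On $0<x\le|\tau|$, every $F_\phi$ is strictly increasing in $x$. Moreover, $h(s)>0$ if $\min\{|\tau|/\pi,\frac14\}\le x\le|\tau|$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gamma}(2), $J_v>0$ on $0<x\le|\tau|$, and hence $G_v>0$ there. By \eqref{eq:GRHbasic}, $|\partial_xZ_\phi|\le\frac12E_\phi$. Thus
\[\partial_xF_\phi\ge\phi_\R J_\R+\phi_\C J_\C+\tfrac12E_\phi>0,\]
because $\phi_\R$, $\phi_\C$, and $E_\phi$ do not all vanish.

For the second assertion we use \eqref{eq:criterion}. If $x\ge\frac14$, then $xE_\phi+Z_\phi\ge0$ by \eqref{eq:GRHbasic} and Lemma \ref{lem:quarter}. If $x\ge|\tau|/\pi$, every term of \eqref{eq:termwise} is nonnegative. Indeed, a negative cosine requires $|\tau|\log q^j>\frac\pi2$, and then $2x\log q^j>1$.
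\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ERH}, apart from \eqref{eq:width}]
Apply Lemmas \ref{lem:cross} and \ref{lem:sector} to the function $(\tau,r)\mapsto h(\frac12-r|\tau|+i\tau)$, with $\tau\ne0$. We obtain a continuous function $b$, with $0\le b(\tau)\le\min\{|\tau|/\pi,\frac14\}$, such that $h(s)$ has the sign of $x-b(\tau)$ for $0<x\le|\tau|$. It is even because $h(\bar s)=h(s)$, and it extends continuously by $b(0)=0$.

The remaining points of the strip $0<\sigma<\frac12$ lie in the open triangle
\[U=\{s:|\tau|<x<1\}.\]
By Lemma \ref{lem:sector} and Proposition \ref{prop:outside}, $h>0$ on $\partial U\setminus\{\frac12\}$. Let $\omega$ be a conformal map from $U$ onto the unit disc with $\omega(0)=0$. It extends to a homeomorphism of the closures. With $c_\phi=\phi_\R+\frac12\phi_\C$, the function $F_\phi-c_\phi\log|\omega|$ is harmonic on $U$, continuous on $\overline U$, and positive on $\partial U\setminus\{\frac12\}$. It is therefore positive on $U$.

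By Lemmas \ref{lem:harnack} and \ref{lem:cross}, there is a continuous $\rho:\R/2\pi\Z\to[0,1]$ such that $h(\omega^{-1}(re^{i\vartheta}))$ has the sign of $r-\rho(\vartheta)$. We have $\rho>0$ because $c_\phi>0$ for some $\phi$. Hence
\[\Omega=\omega^{-1}\{re^{i\vartheta}:0\le r<\rho(\vartheta)\}\]
is a Jordan domain. As $h$ is continuous and positive on $\partial U\setminus\{\frac12\}$, we have $\overline\Omega\subset U\cup\{\frac12\}$. Since $x>b(\tau)$ throughout $U$, the three cases of the theorem follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By compactness, (3) is equivalent to $\min_\Phi E_\phi>0$. For real $s\in(0,\frac12)$ we have $Z_\phi(s)\ge0$. Also, by Lemma \ref{lem:gamma}(2), $G_v(s)<0$, and $G_v(s)=O(x^3)$ as $x\to0$.

If $\min_\Phi E_\phi=\varepsilon>0$, then \eqref{eq:split} gives $h(s)\ge\varepsilon x-O(x^3)$. This proves (2), and (2) implies (1).

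Otherwise $E_\phi=0$ for some $\phi$. Then $\phi\ne0$, and all $\phi_q$ vanish by \eqref{eq:GRHbasic}. So $h\le\phi_\R G_\R+\phi_\C G_\C<0$ on $(0,\frac12)$, and (1) fails.
\end{proof}

\subsection{The neighborhood of the critical line}

It remains to prove \eqref{eq:width}. We may suppose that $\tau$ is large and positive. Let $\Lambda$ be the von Mangoldt function.

\begin{proof}[Proof of the upper bound in \eqref{eq:width}]
Let $\lambda=0.3517\dots$ be the solution of $2\lambda=e^{-\lambda}$. Put $y=(\log\tau)^2$ and $x=\lambda/\log y$. The function $2t-e^{-t}$ is nonnegative for $t\ge\lambda$, and at least $-3(\lambda-t)$ for $0\le t\le\lambda$. By \eqref{eq:trivial}, $\sum_{q^j=n}\phi_q/j\le\nu\Lambda(n)/\log n$. So \eqref{eq:termwise} gives
\[xE_\phi+Z_\phi(s)\ge-3x\nu\sum_{2\le n\le y}\frac{\Lambda(n)}{\sqrt n\log n}\log\frac yn.\]
By Chebyshev's estimate and partial summation, the last sum is $O(\sqrt y/\log y)=o(\log\tau)$. By Lemma \ref{lem:gamma}(3), $G_v(s)=x(\log\tau+O(1))$. Hence $F_\phi(s)>0$ for every $\phi$, and $b(\tau)<x=\lambda/(2\log\log\tau)$.
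\end{proof}

For the lower bound we need towers whose Euler product is dominated by prescribed primes. We use the Golod--Shafarevich criterion in the following form (see \cite{Schoof} and \cite[Section 9]{TV}). Let $k$ be an imaginary quadratic field, and let $\Sigma$ be a set of $t$ prime ideals of $k$. If the quotient of the class group by the classes in $\Sigma$ has $2$-rank at least $2+2\sqrt{t+2}$, then $k$ has an infinite unramified $2$-tower in which $\Sigma$ splits completely.

\begin{lem}\label{lem:tower}
Let $y$ be large, and let $T$ be a set of primes in $[y,2y]$. There is a nonzero $\phi\in\Phi$ such that, with absolute implied constants,
\[\frac1\nu\ll y\log y,\qquad\phi_p=\frac\nu2\ \text{ for }p\in T,\qquad\sum_{q\notin T}\frac{\phi_q}{\sqrt q}\ll\nu\log y.\]
\end{lem}

\begin{proof}
Let $M$ be the product of the odd primes up to $4y$, let $k=\Q(\sqrt{-M})$, and let $\Sigma$ consist of the $\#T$ primes of $k$ above $T$. By genus theory, the $2$-rank in the criterion is at least $\pi(4y)-2-\#T\gg y/\log y$. So there is an infinite unramified tower $(k_i)$ over $k$ in which $\Sigma$ splits completely. Passing to a subsequence, let $\mu_p=\lim N_p(k_i)/d_{k_i}$. The logarithm of the root discriminant of $k$ is $O(y)$, so \eqref{eq:GRHbasic} gives $\sum_p\mu_p/\sqrt p\ll y$.

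We now remove most of the unwanted primes. Put $Y=e^y$ and $Q=\prod_{p\in T}p$. Let $p\le Y$ be an odd prime outside $T$. At least a quarter of the integers $1+jQ$, with $1\le j\le Y^2$, are quadratic nonresidues modulo $p$. Choose $N=\lceil4\log y\rceil$ such integers $n_1,\dots,n_N$ independently and uniformly at random. Consider the sum of $\mu_p/\sqrt p$ over the odd $p\le Y$, $p\notin T$, modulo which none of them is a nonresidue. Its expectation is $\ll(3/4)^Ny\ll1$. Fix a choice for which the sum is $O(1)$, and let $\phi$ be a limit point of $\phi(K_i)$, where
\[K_i=k_i(\sqrt{n_1},\dots,\sqrt{n_N}).\]

The root discriminant of a compositum is at most the product of the root discriminants, and $\log n_l\ll y$. Hence $1/\nu\ll y\log y$. Each $n_l$ is a square in $\Q_p$ for $p\in T$, so $\Sigma$ splits completely in $K_i$, and $\phi_p=\nu/2$ for $p\in T$.

For every prime $p$ we have $\phi_p\le\nu\mu_p$, and $\phi_p=0$ if some $n_l$ is a nonresidue modulo $p$. So the primes $p\le Y$ outside $T$ contribute $O(\nu)$ to the last sum in the statement. By \eqref{eq:trivial}, the proper prime powers up to $Y$ contribute at most $\nu\sum_{p\le Y}1/p\ll\nu\log y$. By \eqref{eq:tail}, the $q>Y$ contribute at most $1/y\ll\nu\log y$.
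\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:width}]
Fix a smooth function $W\ge0$, supported in $[1,2]$, with integral $1$. The explicit formula for $\zeta(s)$, the Riemann Hypothesis, and the rapid decay of the Mellin transform of $W$ give
\[\sum_n\Lambda(n)W(n/y)n^{it}\ll\frac yt+\sqrt y\log t\qquad(t,y\ge2).\]
Take $y=C(\log\tau)^2$, where $C$ is a large constant, and consider
\[f(\vartheta)=(1-\cos\vartheta)\left(-\cos\vartheta-\tfrac14\right)=\tfrac14-\tfrac34\cos\vartheta+\tfrac12\cos2\vartheta.\]
The bound above at $t=\tau$ and $t=2\tau$, together with the prime number theorem, gives
\[\sum_n\Lambda(n)W(n/y)f(\tau\log n)\ge y/8.\]
The function $f$ is bounded, and is positive only where $\cos\vartheta<-\frac14$. Proper prime powers contribute $O(\sqrt y)$. So the set $T$ of primes $p\in[y,2y]$ with $\cos(\tau\log p)<-\frac14$ has $\#T\gg y/\log y$.

Let $\phi$ be given by Lemma \ref{lem:tower}. For $0<x\le1/\log y$,
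\[\frac{Z_\phi(s)}\nu=\frac12\sum_{p\in T}\frac{\cos(\tau\log p)}{p^{1/2+x}}+O(\log y)\le-c\frac{\sqrt y}{\log y},\]
with an absolute constant $c>0$. By Lemma \ref{lem:gamma}(3),
\[\frac{F_\phi(s)}\nu=x\left(\frac1\nu+\log\tau+O(1)\right)+\frac{Z_\phi(s)}\nu\le O(xy\log y)-c\frac{\sqrt y}{\log y}.\]
This is negative at $x=c'/(\sqrt y\,(\log y)^2)$ if $c'>0$ is a small enough constant. There $h(s)<0$, and so $b(\tau)>x$. This completes the proof of Theorem \ref{thm:ERH}.
\end{proof}

\begin{thebibliography}{HMR21}

\bibitem[CPP25]{CPP} J. Caro, F. Pazuki, and R. Pengo, \emph{On Diophantine properties for values of Dedekind zeta functions}, arXiv:2502.20910.

\bibitem[CT26]{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for number fields, 2026; statement as quoted in \cite{Liu1}.

\bibitem[GL22]{GL} X. G\'en\'ereux and M. Lal\'in, \emph{On the Northcott property of Dedekind zeta functions}, arXiv:2209.13854.

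\bibitem[GLL22]{GLL} X. G\'en\'ereux, M. Lal\'in, and W. Li, \emph{On the Northcott property of zeta functions over function fields}, arXiv:2202.08783.

\bibitem[HMR21]{HMR} F. Hajir, C. Maire, and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. \textbf{45} (2021), 321--345.

\bibitem[Iha83]{Ihara} Y. Ihara, \emph{How many primes decompose completely in an infinite unramified Galois extension of a global field?}, J. Math. Soc. Japan \textbf{35} (1983), 693--709.

\bibitem[LMO79]{LMO} J. C. Lagarias, H. L. Montgomery, and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. \textbf{54} (1979), 271--296.

\bibitem[Liu26a]{Liu1} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Liu26b]{Liu2} B. Liu, \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.

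\bibitem[Mar78]{Martinet} J. Martinet, \emph{Tours de corps de classes et estimations de discriminants}, Invent. Math. \textbf{44} (1978), 65--73.

\bibitem[PP24]{PP} F. Pazuki and R. Pengo, \emph{On the Northcott property for special values of $L$-functions}, Rev. Mat. Iberoam. \textbf{40} (2024), 1--42.

\bibitem[Sch86]{Schoof} R. Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. \textbf{372} (1986), 209--220.

\bibitem[Sta74]{Stark} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem[TV02]{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, \emph{Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. \textbf{2} (2002), 329--402.

\bibitem[Zyk10]{Zykin} A. Zykin, \emph{Asymptotic properties of Dedekind zeta functions in families of number fields}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 771--778.

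\end{thebibliography}

\end{document}
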